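\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newtheorem*{Ctheorem}{Classification Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Symplectomorphisms of rational homology disks]{Symplectomorphisms of rational homology disk Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from cyclic quotients, the weighted homogeneous surface singularities having a smoothing of Milnor number $0$ form three triply-infinite and six singly-infinite families. For every such smoothing we determine the weak homotopy type of the group of compactly supported symplectomorphisms of the Milnor fibre. Its group of components is infinite cyclic, generated by the twist along the Seifert fibres of the boundary, and its higher homotopy groups vanish. The proof follows $-1$ curves on a compactification through arbitrary families of tame almost complex structures, and reduces all nine families to four lines in the plane.
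\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the Milnor fibre of a smoothing of a normal complex surface singularity $(X,0)$. As a Stein surface $M$ carries a symplectic form, and the monodromy of the smoothing can be represented in the group $\Symp_c(M)$ of compactly supported symplectomorphisms. A basic problem is to find the homotopy type of this group, and in particular to decide whether it contains anything beyond monodromy. We consider the case in which $M$ is a \emph{rational homology disk}, or $\Q$HD. Such an $M$ contains no Lagrangian sphere, so there are no Dehn twists.

The first answers were found by Gromov for the ball \cite{G}, and by Seidel for the $A_1$ singularity \cite{S1}. For $A_n$ one gets the braid group, by work of Evans \cite{E} and Wu \cite{Wu}. Evans also showed that $\Symp_c(T^*\mathbb{RP}^2)$ is weakly equivalent to $\Z$; this is the simplest $\Q$HD. Adaloglou, Bargall\'o i G\'omez and Hauber \cite{ABH} have recently treated the $\Q$HD Milnor fibres $B_{p,q}$ of all cyclic quotients. Beyond quotient singularities new phenomena occur, as Hacking and Keating \cite{HK} found for simple elliptic and cusp singularities. To our knowledge the group has not been computed for any $\Q$HD smoothing of a non-quotient singularity. All but three of these singularities are not even log canonical.

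Suppose from now on that $(X,0)$ is weighted homogeneous and not a cyclic quotient. Pinkham's construction \cite{P} compactifies a $\Q$HD Milnor fibre by a star-shaped configuration of rational curves. We use the terminology of \cite{F} and \cite{W2}.

\begin{definition}
Let $\Gamma$ be a weighted graph. A \emph{$\Gamma$ surface} is a smooth projective rational surface $Z$ with a normal crossings curve $E=\sum E_i$ of graph $\Gamma$, whose components are smooth rational curves forming a basis of $\Pic Z\otimes\Q$.
\end{definition}

The graphs which occur were determined by Stipsicz, Szab\'o and Wahl \cite{SSW} and Bhupal and Stipsicz \cite{BS}. The surfaces were determined by Fowler \cite{F} and Wahl \cite{W2}. We need the following statements, for which see \cite{W2}, (1.2), (1.5), (1.6), (2.2) and Section 7.2.

\begin{Ctheorem}
The Milnor fibre of a $\Q$HD smoothing of $(X,0)$ is the affine surface $Z-E$, where $(Z,E)$ is a $\Gamma$ surface of one of the types
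$$\mathcal W(p,q,r),\ \mathcal N(p,q,r),\ \mathcal M(p,q,r),\ \mathcal B^3_2(p),\ \mathcal C^3_2(p),\ \mathcal C^3_3(p),\ \mathcal A^4(p),\ \mathcal B^4(p),\ \mathcal C^4(p).$$
For these graphs:
\begin{enumerate}
\item Up to complex conjugation, $\Gamma$ determines the isomorphism class of the pair $(Z,E)$, the components being unlabelled.
\item $E$ supports an ample divisor, and $-K_Z\equiv\sum c_iE_i$ with all $c_i>0$.
\item In types $\mathcal W,\mathcal N,\mathcal M$, one obtains $Z$ from four general lines in $\PP^2$ by repeatedly blowing up nodes of their total transform. This total transform consists of $E$ and three exceptional $-1$ curves.
\end{enumerate}
\end{Ctheorem}

Fix an ample divisor $A=\sum a_iE_i$ with all $a_i>0$. Fix also a K\"ahler form $\omega$ in its class for which the components of $E$ meet orthogonally; this is arranged by a local change of potential at the nodes. We give $M=Z-E$ the form $\omega$. Its Liouville completion depends only on the affine variety \cite{S3}, and completing does not change the weak homotopy type of $\Symp_c$ \cite{E}.

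A plumbing neighborhood of $E$ has a Hamiltonian circle action which preserves each $E_i$, fixes the central curve $E_0$ pointwise, and rotates the normal bundle of $E_0$ once. On the link this is the Seifert action. Cut off the Hamiltonian away from $E$. The time one map of the resulting flow is the identity near $E$, so it is an element $\tau\in\Symp_c(M)$, the \emph{boundary twist}. It is the usual model for the monodromy of a graded smoothing whose parameter has weight one (compare \cite{S2}).

\begin{theorem}\label{main}
Let $M$ be the Milnor fibre of a $\Q$HD smoothing of a weighted homogeneous surface singularity which is not a cyclic quotient. Then
\begin{enumerate}
\item $\pi_0\Symp_c(M)$ is infinite cyclic, generated by $\tau$;
\item $\pi_k\Symp_c(M)=0$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

According to the recent preprints \cite{BPSS} and \cite{PS}, every normal surface singularity with a $\Q$HD smoothing is weighted homogeneous. So the theorem covers all $\Q$HD Milnor fibres other than the $B_{p,q}$. We do not use those preprints.

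Theorem \ref{main} follows from an almost complex version, with parameters, of the uniqueness of $\Gamma$ surfaces. By a \emph{pair} $(Z,D)$ we mean a smooth projective rational surface with a reduced curve whose components are rational and whose singularities are nodes. The components, the nodes, and the two branches at each node are labelled. An almost complex structure is \emph{tame} if some symplectic form tames it.

\begin{definition}
A \emph{family} over a compact manifold $B$ is a smooth bundle of closed four-manifolds $Z_b$, with smoothly varying tame almost complex structures $J_b$ and labelled nodal $J_b$-holomorphic curves $D_b$ of constant topological type. A \emph{model} of $(Z,D)$ is a triple which can be joined to the algebraic pair by a family over an interval. The pair is \emph{$J$-rigid} if for every $k\geq1$, every family of models over $S^k$ extends to a family over the ball $B^{k+1}$.
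\end{definition}

\begin{theorem}\label{rigid}
Every $\Gamma$ surface in the Classification Theorem is $J$-rigid.
\end{theorem}

Our method is to change a pair by two operations which respect $J$-rigidity: adding or omitting a $-1$ curve, and blowing a node up or down. The first depends on the positivity of the $c_i$. In \cite{W2} this positivity shows that the negative curves outside $E$ are $-1$ curves; here it prevents a $-1$ curve from breaking as $J$ varies. For the six singly-infinite families one must also prevent the curve from becoming tangent to the configuration or running into a node, and cyclic covers do this.

The general scheme of studying symplectomorphisms through configurations of holomorphic curves is Gromov's, in the form developed in \cite{S1} and \cite{E}. The idea of letting $J$ vary without fixing the symplectic form is found in \cite{M2} and \cite{AGK}. Sections 2 and 3 set up the operations, Sections 4--7 prove Theorem \ref{rigid}, and Section 8 deduces Theorem \ref{main}.

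\section{Persistence of $-1$ curves}

We use positivity of intersections, the adjunction inequality and Gromov compactness \cite{MS}, together with two other standard facts in dimension four.
\begin{itemize}
\item An immersed $J$-sphere with $c_1>0$ is regular \cite{HLS}.
\item The class of an embedded symplectic $-1$ sphere has Gromov--Witten invariant $1$. After any deformation of the form, it is represented by a stable curve for every tame $J$, and by an embedded sphere for generic $J$ (\cite{M1}, \cite{MS}). In particular, two distinct classes of this kind intersect non-negatively.
\end{itemize}

\begin{definition}
A pair $(Z,D)$ is \emph{admissible} if $D$ contains disjoint curves $D'$ and $D''$, the second possibly empty, such that
\begin{enumerate}
\item the components of $D'+D''$ span $\Pic Z\otimes\Q$;
\item $-K_Z$ is a combination of the components of $D'$ with all coefficients positive;
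\item $D''$ is negative-definite.
\end{enumerate}
\end{definition}

Enlarging $D$ preserves admissibility. By the Classification Theorem, our $\Gamma$ surfaces are admissible.

\begin{lemma}\label{positive}
In a model of an admissible pair, every irreducible $J$-curve $C$ not contained in $D$ has $c_1(C)>0$.
\end{lemma}
\begin{proof}
$C$ meets each component of $D$ non-negatively. So $c_1(C)\geq0$, with equality only if $C$ is orthogonal to every component of $D'$. In that case its class lies in the span of $D''$. A combination of the curves of a negative-definite configuration which meets each of them non-negatively has all coefficients $\leq0$. Then $C$ could not have positive area.
\end{proof}

For the rest of this section $(Z,D)$ is admissible and the components of $D$ are smooth. Let $e\not\subset D$ be a $-1$ curve such that $D+e$ is nodal. The next result is a simple instance of the existence results for curves relative to a divisor in \cite{MO}.

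\begin{proposition}\label{persist}
In every model of $(Z,D)$, the class of $e$ is represented by a unique embedded $J$-sphere $e_J$. It varies smoothly in families.
\end{proposition}
\begin{proof}
Represent the class by a stable curve $\sum m_jC_j$, where the $C_j$ are distinct simple $J$-spheres. As $e\cdot e<0$, one of them, say $C$, has $e\cdot C<0$. It is not a component of $D$, so $c_1(C)\geq1$.

If $C\cdot C\geq0$, then $C\cdot C_j\geq0$ for all $j$, contrary to $e\cdot C<0$. So $C\cdot C<0$, and adjunction shows that $C$ is an embedded $-1$ sphere. Since distinct exceptional classes meet non-negatively, $C$ has the class of $e$. Uniqueness follows from $e\cdot e<0$, and smooth dependence from regularity.
\end{proof}

It could still happen that $D+e_J$ is not nodal. A cycle in the dual graph of a nodal curve determines a loop on the curve, well defined in homology up to sign.

\begin{definition}
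A cycle in the dual graph of $D+e$ is \emph{short} if it passes through $e$ and has length $2$ or $3$. A cycle is \emph{essential} if there is a union $R$ of components of $D$, disjoint from the curves of the cycle, such that its loop is non-zero in $H_1(Z-R;\Z)$.
\end{definition}

\begin{proposition}\label{nodal}
If every short cycle is essential, then $D+e_J$ is nodal in every model of $(Z,D)$.
\end{proposition}
\begin{proof}
Join the algebraic pair to the model by a path, and suppose there is a first time at which the curve is not nodal. At that time $e_J$ meets $D$ with multiplicity at least $2$ at some point $x$. Just before, $e_J$ meets $D$ in two distinct points near $x$. They lie on one component of $D$, or on two components crossing near $x$. Join them by a small arc in $e_J$ and a small arc in $D$. This is the loop of a short cycle, and it lies in a small ball about $x$.

The corresponding curve $R$ has intersection number $0$ with $e$, so it misses $e_J$ and may be assumed to miss the ball. Thus the loop is zero in $H_1(Z-R)$. But up to this time the configuration has moved by an isotopy, so the loop is non-zero.
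\end{proof}

\section{How to produce $J$-rigid pairs}

\begin{proposition}\label{add}
Let $(Z,D)$ and $e$ be as above, with every short cycle essential.
\begin{enumerate}
\item If $(Z,D)$ is $J$-rigid, so is $(Z,D+e)$.
\item The converse holds if $e$ meets each component of $D$ at most once.
\item The converse also holds if $e$ meets $D$ in just two points, on one component, and the resulting loop $\gamma\in H_1(Z-R)$ has $2\gamma\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given a family of models of $(Z,D+e)$ over a sphere, forget $e$ and extend over the ball. Propositions \ref{persist} and \ref{nodal} put $e$ back, in agreement with the given curve over the sphere. The labels extend since the ball is simply connected. This proves (1).

Conversely, add $e_J$ to a family of models of $(Z,D)$ over a sphere. If the new nodes can be labelled consistently, we may extend over the ball and then forget $e_J$. In (2), they are labelled by the components on which they lie. In (3), an ordering of the two nodes orients $\gamma$. The group $H_1(Z-R)$ is generated by the meridians of the labelled components of $R$, so it has no monodromy. As $\gamma\neq-\gamma$, the two nodes cannot be interchanged.
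\end{proof}

\begin{proposition}\label{blow}
Let $\pi:\tilde Z\to Z$ be the blow-up of a node $x$ of $D$, and $\tilde D$ the reduced total transform. Then $(\tilde Z,\tilde D)$ is $J$-rigid if and only if $(Z,D)$ is.
\end{proposition}
\begin{proof}
Let $e$ be the exceptional curve. We first make the almost complex structures standard near $x$, or near $e$.

A \emph{linear chart at $x$} is a diffeomorphism from a neighborhood of $x$ to a neighborhood of $0$ in the complex vector space $T_xZ$, which has derivative the identity and takes the branches of $D$ to their tangent lines. A \emph{linear chart at $e$} consists of a holomorphic structure on the complex normal bundle $\nu$ of $e$, and a tubular neighborhood map to $\nu$. We require that this map have complex linear derivative along $e$, and take the two branches of $\tilde D$ meeting $e$ to fibres.

By the tubular neighborhood theorem with parameters, linear charts can be chosen smoothly in a family, extending a given choice over the boundary of the base. (The holomorphic structures on $\nu$ form an affine space.) A chart gives an integrable structure $J'$ which agrees with $J$ at $x$, or along $e$, and for which the configuration is holomorphic. For a cut-off function $\chi$ equal to $1$ near $x$ or $e$, put
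$$T_t=(1-t\chi)J+t\chi J',\qquad J_t=T_t(-T_t^2)^{-1/2},\qquad 0\leq t\leq1.$$
If the support of $\chi$ is small, $J_t$ is an almost complex structure $C^0$-close to $J$, hence tame. It preserves every subspace preserved by both $J$ and $J'$, so the configuration stays holomorphic. We have thus deformed the family to one in which the charts are holomorphic, without changing the fibres where they already were.

Such a family can be blown up or down fibrewise, and holomorphic linear charts of the two kinds correspond. We check that tameness is preserved. If $\omega$ tames $J$ on $Z$, let $\eta$ be a closed $(1,1)$-form supported near $e$ and positive on $e$. Then $\pi^*\omega+\epsilon\eta$ tames the blow-up for small $\epsilon>0$.

For the other direction we use Sullivan's criterion \cite{Su}: an almost complex structure on a closed manifold is tame exactly when it has no non-zero exact positive current of bidimension $(1,1)$. Suppose $T$ is such a current on $Z$. Near $x$ write $T=dd^cu$ with $u$ plurisubharmonic. Let $\tilde T$ equal $T$ away from $e$, and $dd^c(u\circ\pi)$ near $e$. It is positive and non-zero. For a cut-off $\chi$ near $x$, it differs by an exact current from $T-dd^c(\chi u)$. The latter is supported outside a ball about $x$, and is homologous to zero there. So $\tilde T$ is exact, and $\tilde Z$ is not tame.

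Applied to paths, these constructions show that models go to models. Now take a family over a sphere for one of the two pairs. Make the charts holomorphic and pass to the other pair. Extend over the ball, make the charts holomorphic relative to the boundary, and pass back. The initial deformation fills in a collar of the sphere.
\end{proof}

The one pair we treat directly is the following.

\begin{proposition}\label{lines}
The plane with four general lines is $J$-rigid.
\end{proposition}
\begin{proof}
We use two theorems of Gromov \cite{G}. The inclusion $PU(3)\subset\Symp(\PP^2)$ is a homotopy equivalence. For any $J$ tamed by the standard form, two distinct points lie on a unique $J$-line, which is embedded and depends smoothly on the data.

Given a family over $S^k$, use a partition of unity to choose taming forms giving a line area $1$. By Moser's theorem this is a bundle with group $\Symp(\PP^2)$, which we reduce to $PU(3)$. So the family of almost complex structures is homotopic, through tame ones, to a family of standard integrable structures.

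We carry the lines along this homotopy. Four general $J$-lines $L_i$ $(i\in\Z/4)$ are equivalent to the four points $x_i=L_i\cap L_{i+1}$, no three of them on a $J$-line. Such quadruples form a fibre bundle over $S^k\times[0,1]$. Indeed, one chooses $x_1\neq x_2$, then $x_3$ off their line, then $x_4$ off a triangle, and each step is locally trivial by isotopy extension. So the given section over $S^k\times\{0\}$ extends. At the other end we have a bundle of complex projective planes with a projective frame. It is a product, and so it extends over the ball.
\end{proof}

\section{Types $\Gamma=\mathcal W,\mathcal N,\mathcal M$}

\begin{proposition}\label{WNM}
Every $\Gamma$ surface of type $\mathcal W$, $\mathcal N$ or $\mathcal M$ is $J$-rigid.
\end{proposition}
\begin{proof}
Let $D=E+e_1+e_2+e_3$ be the total transform of the four lines. By Propositions \ref{lines} and \ref{blow}, $(Z,D)$ is $J$-rigid. Its dual graph is a subdivision of the complete graph on four vertices, and each $e_i$ is a subdividing vertex. So no $e_i$ lies on a cycle of length less than $4$. Any curve containing $E$ gives an admissible pair, and Proposition \ref{add}(2) lets us omit the $e_i$ one at a time.
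\end{proof}

\section{Types $\Gamma=\mathcal C^3_2,\mathcal C^3_3,\mathcal C^4$}

\subsection{Reduction to $p=0$ for the six remaining types}
In all six types $E_0\cdot E_0=-1$. We list the arms of $\Gamma$ by their negative self-intersections, reading outward from $E_0$. Here $2^n$ is a string of $n$ twos, and $p\geq0$. These are the duals of the resolution graphs in \cite{BS}.
$$
\begin{array}{l|l|l}
\text{type}&\text{fixed arms}&\text{variable arm}\\ \hline
\mathcal B^3_2(p)&[2^3],\ [2^3]&[p+2,3,2^{p+1}]\\
\mathcal C^3_2(p)&[2^2],\ [2^5]&[p+3,2^{p+1}]\\
\mathcal C^3_3(p)&[2],\ [2^5]&[p+3,2^{p+2}]\\
\mathcal A^4(p)&[2^2],\ [2^2],\ [2^2]&[p+2,2,3,2^p]\\
\mathcal B^4(p)&[2],\ [2^3],\ [2^3]&[p+2,3,2^p]\\
\mathcal C^4(p)&[2],\ [2^2],\ [2^5]&[p+3,2^p]
\end{array}
$$

Replacing $J$ by $-J$ shows that $J$-rigidity is invariant under complex conjugation. So it suffices to produce one $J$-rigid $\Gamma$ surface for each graph. (Other descriptions of these surfaces are in \cite{F}, \cite{W1} and \cite{AW}.) Each graph is non-degenerate, so a configuration with that graph is a rational basis as soon as its number of components is the Picard number. For $p=0$ this number is $10$.

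Say that a $-1$ curve $e$ \emph{closes the variable arm} if it meets $E$ transversally in exactly two points, one on the first and one on the last curve of that arm.

\begin{lemma}\label{reduce}
Suppose $(Z,E)$ is a $\Gamma$ surface of one of the six types with $p=0$, that $e$ closes the variable arm, and that $(Z,E+e)$ is $J$-rigid. Let $R$ be the union of the fixed arms, and $\gamma\in H_1(Z-R)$ the loop of $E+e$. Assume $\gamma\neq0$ in types $\mathcal C^3_2$ and $\mathcal B^4$, and $2\gamma\neq0$ in type $\mathcal C^4$. Then the surfaces of that type are $J$-rigid for every $p$.
\end{lemma}
\begin{proof}
Blow up a point where $e$ meets the first curve of the arm. That curve drops by one in self-intersection, $e$ becomes a new $-2$ curve at the far end, and the exceptional curve closes the new arm. This raises $p$ by one and does not affect $\gamma$. By Proposition \ref{blow}, we get a $J$-rigid pair $(Z,E+e)$ for every $p$.

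Now omit $e$, by Proposition \ref{add}. There is a short cycle only for $\mathcal C^3_2(0)$, $\mathcal B^4(0)$, $\mathcal C^4(0)$ and $\mathcal C^4(1)$, and it is then essential. We use part (3) for $\mathcal C^4(0)$, and part (2) otherwise.
\end{proof}

\subsection{Three elliptic surfaces}\label{elliptic}
Let $Z$ be a rational surface with $-K$ nef and $K^2=1$, whose $-2$ curves form one of the configurations below. Blowing up the base point of $|-K|$ gives an extremal rational elliptic surface, with the exceptional curve as zero section $O$. By \cite{MP}, its singular fibres and its group of sections are as follows.
$$
\begin{array}{l|l|l}
A_1+A_2+A_5&I_1,I_2,I_3,I_6&\Z/6\\
2A_1+2A_3&I_2,I_2,I_4,I_4&\Z/2\times\Z/4\\
4A_2&I_3,I_3,I_3,I_3&\Z/3\times\Z/3
\end{array}
$$
Distinct sections are disjoint, since they are torsion. For $n\geq2$, the image in $Z$ of a fibre $I_n$ is a cycle consisting of a chain $A_{n-1}$ and a $-1$ curve, the \emph{residual curve} of the chain. The image of $I_1$ is a nodal curve $N$ of class $-K$.

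\begin{lemma}\label{loop}
Let $\Phi\subset Z$ be the image of a fibre $I_n$ with $n\leq3$, and $R$ the union of the $-2$ curves not in $\Phi$. The loop $\gamma$ of $\Phi$ is non-zero in $H_1(Z-R)$. If $n=1$, then $2\gamma\neq0$.
\end{lemma}
\begin{proof}
There are more than $n$ sections, so some section $P\neq O$ meets the same component of the fibre as $O$. If $n=1$, take $P$ of order $6$. Let $f$ be the fibre class. Then $P-O-f$ is orthogonal to $O$, to $f$, and to every component of our fibre. So it is the pull-back of a line bundle $\mathcal L$ on $Z$ whose class lies in the rational span of $R$.

A power of $\mathcal L$ is therefore trivial on $Z-R$, and this gives $\mathcal L$ a flat structure there. Its holonomy along $\gamma$ is the class of $\mathcal L|_\Phi=\mathcal O_\Phi(P-O)$ in $\Pic^0\Phi=\C^*$. Because the sections are disjoint, this class has the same order as $P$.
\end{proof}

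\begin{lemma}\label{star}
In the cases $2A_1+2A_3$ and $4A_2$, let $E_0$ be a $-1$ curve which meets three of the chains once each at an end, and misses the fourth. In the first case assume the fourth is an $A_1$. If $D$ contains $E_0$ and all the $-2$ curves, then $(Z,D)$ is admissible.
\end{lemma}
\begin{proof}
Let $D'$ be the star with centre $E_0$, and $D''$ the fourth chain. Give $E_0$ the coefficient $1$, and give the curves of an arm $A_{n-1}$ the coefficients $\frac{n-1}{n},\dots,\frac1n$. The resulting divisor has degree $0$ on every $-2$ curve, and degree $-1+\sum(1-1/n)=1$ on $E_0$. These nine curves span $\Pic Z\otimes\Q$, so the divisor is numerically $-K$.
\end{proof}

\subsection{The cases $\mathcal C^3_2$ and $\mathcal C^3_3$}
Let $(Z,E)$ have type $\mathcal M(0,0,0)$. It is $J$-rigid by Proposition \ref{WNM}. Its central curve is a $-1$ curve, with arms $[2]$, $[2^2]$, $[2^5]$, so $K^2=1$. The class $-K$ is a positive combination of the $E_i$ and has non-negative degree on each, so it is nef. We are in the first case of \ref{elliptic}. The residual curves of the arms are disjoint from $E_0$, since $-K\cdot E_0=1$.

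Add to $E$ the residual curve of $[2]$, or that of $[2^2]$. The short cycle is essential by Lemma \ref{loop}, so the new pair is $J$-rigid. Blow up a point where the residual curve meets the first curve of the arm. The arm becomes $[3,2]$, respectively $[3,2,2]$, and the exceptional curve closes it. We have reached $\mathcal C^3_2(0)$ and $\mathcal C^3_3(0)$, and Lemma \ref{reduce} applies.

\subsection{The case $\mathcal C^4$}
On the same surface we add instead the nodal curve $N$. It meets $E_0$ once and misses the union $R$ of the three arms.

\begin{lemma}
$(Z,E+N)$ is $J$-rigid.
\end{lemma}
\begin{proof}
Given a family over $S^k$, forget $N$ and extend over the ball $B$. Let $\mathcal P$ be the space of pairs $(b,C)$, where $C$ is an immersed $J_b$-sphere of class $-K$ with one node, whose loop is non-zero in $H_1(Z_b-R)$. Such a curve misses $R$ and meets $E_0$ once, transversally. It is regular of index $0$, so $\mathcal P\to B$ is a local diffeomorphism. We show that this map is proper. It is then a trivial covering, and the given section over $S^k$ extends.

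Consider a stable limit of genus $0$ of curves in $\mathcal P$. Every irreducible $J$-curve outside $R$ has $c_1>0$, by Lemma \ref{positive} and because $c_1(E_0)=1$. So the limit is $C+\rho$, where $C$ is a simple sphere with $c_1(C)=1$, and $\rho\geq0$ is supported on $R$.

Suppose $\rho\neq0$. Adjunction gives $-1\leq C\cdot C=1+\rho\cdot\rho$. Thus $\rho\cdot\rho=-2$, and $\rho$ is a reduced connected part of an arm. Since $C$ meets the curves of $R$ non-negatively, $\rho$ is the whole arm. So $C$ has the class of the residual curve, and $C+\rho$ is a nodal cycle by Proposition \ref{nodal}. The domain of the stable map is a tree, so at some node of this cycle the two branches are not joined in the domain. One of them lies on a component of $R$, and the other crosses that component transversally. The nearby curves then meet $R$, a contradiction.

So $\rho=0$, and suitable parametrizations converge smoothly. The two preimages of the node cannot come together, since the loop would shrink to a point in the complement of $R$. Hence $C$ has a double point. By adjunction this is a node and is the only singularity. Its loop is still non-zero, so $C$ belongs to $\mathcal P$.
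\end{proof}

Blow up the node of $N$. The proper transform is a fourth arm $[3]$, closed by the exceptional curve. This is $\mathcal C^4(0)$, and Lemmas \ref{loop} and \ref{reduce} complete the case.

\section{Types $\Gamma=\mathcal B^3_2,\mathcal B^4$}

\subsection{The complete quadrilateral}\label{quad}
Take the four lines
$$L_{ab}:\ x+ay+bz=0,\qquad a,b=\pm1,$$
and blow up their six nodes. The $L_{ab}$ become disjoint $-2$ curves. Let $P_x^\pm,P_y^\pm,P_z^\pm$ be the exceptional curves over the nodes on $x=0$, $y=0$, $z=0$, named so that $L_{ab}$ meets $P_x^{ab}$, $P_y^b$ and $P_z^a$. The total transform is $J$-rigid. It is admissible, since
\begin{equation}\label{cayley}
-K\equiv\tfrac34\sum L_{ab}+\tfrac12\sum(\text{exceptional curves}).
\end{equation}

The coordinate lines become a triangle of $-1$ curves $\Delta_x,\Delta_y,\Delta_z$, disjoint from the $L_{ab}$. We add them in turn. The first two create no short cycle, and the third creates only the triangle.

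To see that the triangle is essential, take the double cover given by a square root of $\prod(x+ay+bz)$. It is unramified outside the $L_{ab}$. On the three sides the quartic has the square roots $y^2-z^2$, $z^2-x^2$ and $x^2-y^2$. These have opposite signs at each of the three vertices, so the monodromy around the triangle is $-1$. By Proposition \ref{add}(1), the configuration $Q$ of all thirteen curves is $J$-rigid.

\subsection{The case $\mathcal B^3_2$}
Blow up the nodes $P_z^+\cap\Delta_z$, $P_z^-\cap\Delta_z$ and $\Delta_x\cap\Delta_y$ of $Q$, with exceptional curves $s^+,s^-$ and $e$. The curve $E_0=P_y^+$ is now the centre of a star with arms
$$(L_{++},P_z^+,L_{+-}),\qquad(L_{-+},P_z^-,L_{--}),\qquad(\Delta_y,\Delta_z,\Delta_x).$$
They have weights $[2^3]$, $[2^3]$ and $[2,3,2]$, and $e$ closes the last. This is $\mathcal B^3_2(0)$.

The other curves are $s^\pm$, $P_x^\pm$ and $P_y^-$. Each is a $-1$ curve whose neighbors are pairwise disjoint and are met once. So they may be omitted by Proposition \ref{add}(2), and Lemma \ref{reduce} applies.

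\subsection{The case $\mathcal B^4$}
This time blow up only $P_z^+\cap\Delta_z$ and $\Delta_x\cap\Delta_y$, with exceptional curves $s$ and $u$. Now $K^2=1$, and $-K\equiv\Delta_x+\Delta_y+\Delta_z+u$ is nef. The $-2$ curves form the chains
$$(L_{++},P_z^+,L_{+-}),\qquad(\Delta_y,\Delta_z,\Delta_x),\qquad(L_{-+}),\qquad(L_{--}),$$
so we are in the second case of \ref{elliptic}. The curve $E_0=P_y^+$ meets the first three chains at an end and misses the fourth.

By Lemma \ref{star} and Proposition \ref{add}(2), we may omit $s$, $u$, $P_x^\pm$, $P_y^-$ and $P_z^-$, none of which lies on a short cycle. Next add the residual curve $C$ of $L_{--}$. It meets $E_0$ once and $L_{--}$ twice, and its one short cycle is essential by Lemma \ref{loop}.

Finally blow up a point of $C\cap L_{--}$. Then $(C,L_{--})$ is a fourth arm $[2,3]$, closed by the exceptional curve. This is $\mathcal B^4(0)$, and Lemma \ref{reduce} applies.

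\section{Type $\Gamma=\mathcal A^4$}

Start again with the four lines, and blow up only the two nodes on $z=0$. Formula \eqref{cayley} still holds, so we may add $\Delta_z$, and then contract it. Thus $\PP^1\times\PP^1$ with three fibres of each ruling is $J$-rigid. Take new coordinates $x,y$ on the factors, so that these fibres lie over $0,1,\infty$.

Blow up torus-fixed points to obtain the toric surface whose rays, recorded by the orders of $(x,y)$, are
$$(2,-1),\ (-1,2),\ (-1,-1),\qquad\pm(1,0),\ \pm(0,1),\ \pm(1,-1).$$
This is the minimal resolution of the cubic surface $xyz=w^3$. The first three rays give $-1$ curves $t_1,t_2,t_3$, and the other six give three chains $A_2$. Let $T$ be the sum of these nine curves. Next blow up the node $x=y=1$, with exceptional curve $F$. The curves $x=1$ and $y=1$ become $-1$ curves $\ell_1,\ell_2$.

The configuration $D=T+F+\ell_1+\ell_2$ is $J$-rigid by Proposition \ref{blow}. It is admissible, because
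$$-K\equiv T-F+\tfrac35\dv\big((x-1)(y-1)\big)-\tfrac15\dv(xy),$$
and every component of $D$ has coefficient at least $1/5$ on the right.

The plane section $x+y+z=3w$ of the cubic has a node at $x=y=1$. Its proper transform $C$ is a $-1$ curve. It meets $F$ twice and each $t_i$ once, and it misses the rest of $D$. So the only short cycle is $C+F$. Consider the triple cover of the cubic by $\PP^2$ given by
$$(x:y:z:w)=(\xi^3:\eta^3:\zeta^3:\xi\eta\zeta).$$
It is unramified outside the three singular points. The plane section lifts to the connected triangle $\xi^3+\eta^3+\zeta^3=3\xi\eta\zeta$, so the cycle is essential. Hence $D+C$ is $J$-rigid.

Blow up one point of $C\cap F$, with exceptional curve $u$. Now $K^2=1$, the class $-K\equiv C+F+u$ is nef, and $(C,F)$ is a fourth chain $A_2$ with residual curve $u$. We are in the third case of \ref{elliptic}. Each of the $-1$ curves $t_i,\ell_j$ meets three different chains, among them $(C,F)$, and so comes from a section. The pair is admissible, by Lemma \ref{star} applied to $t_1$.

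Since there are nine sections, some non-zero section meets $u$. Let $E_0$ be its image, a $-1$ curve disjoint from the $t_i$ and $\ell_j$. Suppose it meets $m$ of the chains, necessarily once each. The class $E_0+K$ lies in the span of the chains and has square $-2$, and each chain that it meets contributes $-2/3$. So $m=3$.

We may therefore add $E_0$, and then omit the $t_i$ and $\ell_j$. No short cycles occur, and Lemma \ref{star} gives admissibility at each step. Finally blow up $u\cap F$. Then $(u,C,F)$ is a fourth arm $[2,2,3]$ at $E_0$, closed by the exceptional curve. This is $\mathcal A^4(0)$. Lemma \ref{reduce} applies, and the proof of Theorem \ref{rigid} is complete.

\section{From $J$-rigidity to symplectomorphisms}

Let $(Z,E)$, $A$ and $\omega$ be as in the Introduction. Homotopy groups are computed with smooth families. For $\Symp_c(M)$, the members of a family have support in a common compact set.

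\subsection{Fixing the symplectic class}
So far the taming forms have had arbitrary classes. We correct this by a version of inflation along a normal crossings curve (compare \cite{MO}).

\begin{lemma}\label{inflate}
In any model of $(Z,E)$, the structure $J$ is tamed by a symplectic form of class $A$ for which the components of $E$ meet orthogonally.
\end{lemma}
\begin{proof}
Let $\Omega$ tame $J$. The $E_i$ span $H^2$, so for large $\kappa$ we have
$$Y=\kappa A-[\Omega]=\sum y_iE_i,\qquad y_i>0,\quad Y\cdot E_i>0\quad\text{for all }i.$$
Choose Hermitian line bundles with unitary connections, and sections $s_i$ vanishing transversally along $E_i$, such that $\nabla s_i$ is complex linear along $E_i$.

We first find a closed form $\Theta$ of class $Y$ which tames $J$ near $E$. Since $Y\cdot E_i>0$, there is a closed form of class $Y$ which is positive on each $E_i$ and is a positive multiple of $\Omega$ near the nodes. Add to it a large multiple of $-d(d\rho\circ J)$, where $\rho=\prod|s_i|^2$. Along $E$ the value of this term on $(v,Jv)$ is non-negative, and it vanishes only at the nodes or when $v$ is tangent to $E$. By compactness, the sum tames $J$ along $E$, hence near $E$.

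Off $E$, write $\nabla s_i/s_i=d\log|s_i|+\sqrt{-1}\,\alpha_i$, and put $\psi=-\frac1{2\pi}\sum y_i\log|s_i|$. There $\Theta=d\lambda$, where $\lambda$ differs from $-\frac1{2\pi}\sum y_i\alpha_i$ by a form smooth on $Z$. The antilinear part of $\nabla s_i/s_i$ is bounded, so $\lambda=-d\psi\circ J+\beta$ with $\beta$ bounded. Completing squares gives, for some constant $c$,
$$(d\psi\wedge\lambda)(v,Jv)=d\psi(v)^2+d\psi(Jv)^2+(d\psi\wedge\beta)(v,Jv)\geq-c\,\Omega(v,Jv).$$
Choose $m$ so that $\Theta$ tames $J$ where $\psi\geq m$. Take a function $f$ which is $0$ on $(-\infty,m]$ and $1$ near $+\infty$, with $0\leq f'<1/c$. Then
$$\Omega+d\big(f(\psi)\lambda\big)=\Omega+f(\psi)\Theta+f'(\psi)\,d\psi\wedge\lambda$$
is smooth on $Z$ and tames $J$. Its class is $\kappa A$, because $(f(\psi)-1)\lambda$ is smooth on $Z$. Divide by $\kappa$.

It remains to obtain orthogonality at a node. Let $\delta$ be the mixed part of the form at the node, with respect to the two tangent planes. Both planes are complex, so subtracting $t\delta$ preserves tameness at that point for $0\leq t\leq1$. In local coordinates write $\delta=d\sigma$ with $\sigma=O(r)$, where $r$ is the distance to the node. Subtract $d(\chi(r)\sigma)$, where $\chi$ is a cut-off equal to $1$ near $0$, with small support and with $|r\chi'|$ small. The result has the required properties.
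\end{proof}

\begin{corollary}\label{contractible}
The group $G$ of symplectomorphisms of $(Z,\omega)$ which preserve each $E_i$ is weakly contractible.
\end{corollary}
\begin{proof}
An element of $\pi_{k-1}G$ defines a bundle over $S^k$ with fibre $(Z,E,\omega)$. The $\omega$-compatible almost complex structures making $E$ holomorphic form a contractible space \cite{E}, which contains the algebraic structure. So the bundle can be made into a family of models. By Theorem \ref{rigid}, this family extends over the ball.

The conditions of Lemma \ref{inflate} are convex in the form, and taming is open in $J$. A partition of unity therefore extends the given forms to a family of forms over the ball, all of class $A$ and with orthogonal crossings.

Now apply Moser's argument relative to $E$. Along a path $\omega_t$, a primitive of $\dot\omega_t$ can be corrected by an exact form so that it vanishes on the $\omega_t$-normal bundle of each $E_i$. The only compatibility condition is that the mixed part of $\dot\omega_t$ vanish at the nodes, and this holds by orthogonality. The Moser vector field is then tangent to $E$. Doing this along the radii of the ball trivializes the $G$-bundle, so the given element of $\pi_{k-1}G$ is trivial.
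\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mathcal G$ be the group of germs along $E$ of symplectomorphisms preserving each $E_i$. A regular neighborhood of $E$ is simply connected. So a family of isotopies of germs is Hamiltonian, and it extends to $Z$ by cutting off. Thus $G\to\mathcal G$ has the homotopy lifting property, and its kernel is $\Symp_c(M)$. By Corollary \ref{contractible}, the connecting maps are isomorphisms
\begin{equation}\label{connect}
\pi_{k+1}\mathcal G\cong\pi_k\Symp_c(M),\qquad k\geq0.
\end{equation}

We compute $\mathcal G$ in the usual way (see \cite{E}). By the symplectic neighborhood theorem, a germ is determined up to a contractible choice by its action on the $E_i$ and their normal bundles. Let $\mathcal G_i$ be the group of symplectic automorphisms of the normal bundle of $E_i$ which cover a symplectomorphism of $E_i$ fixing the nodes. At each node on $E_i$, the tangential and normal derivatives give a map
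$$\mathcal G_i\to SL(2,\mathbb R)\times SL(2,\mathbb R)\simeq T^2.$$
Then $\mathcal G$ is weakly equivalent to the fibre product of the $\mathcal G_i$ over these groups, one for each node.

The gauge group of a symplectic plane bundle on $S^2$ retracts to the circle of constant rotations. The group of symplectomorphisms of $S^2$ fixing one or two points also retracts to a circle of rotations. For three or more points, its components are contractible. Hence for a curve on an arm, the map $\mathcal G_i\to T^2$ at any of its nodes is a weak equivalence. Removing the curves of the arms one at a time, starting from the free ends, gives $\mathcal G\simeq\mathcal G_0$.

The central curve has at least three nodes. So the identity component of $\mathcal G_0$ retracts to the circle which rotates the normal bundle of $E_0$. Therefore $\pi_k\mathcal G=0$ for $k\geq2$, and $\pi_1\mathcal G\cong\Z$ is generated by the circle action of the Introduction. By construction, \eqref{connect} sends this generator to the class of $\tau$. \qed

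\end{document}
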